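\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Forb{\mathop{\mathrm{Forb_h}}\nolimits}
\def\rs#1{\mathbf{#1}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\NK{\mathit{NK}}
\def\DF{\mathit{DF}}
\def\SF{\mathit{SF}}
\def\Fraisse{Fra\"{\i}ss\'e}
\def\HN{Hubi\v cka and Ne\v set\v ril}
\def\AT{Atserias and Toru\'nczyk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Regularity and homogenization of classes with forbidden homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\HN{} proved that if $\F$ is a regular family of finite connected structures, then $\Forb(\F)$ is homogenizable: it has a universal structure that is the shadow of an ultrahomogeneous lift with finitely many relations. We prove the converse for every antichain of cores, finite or infinite, and determine the least arity of the lift.

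For families that need not be antichains, we show that homogenizability is equivalent to the existence of an $\omega$-categorical universal structure whenever the Gaifman graphs exclude three induced minors: a complete graph minus an edge, a double fan and a subdivided fan. No bound on cuts and no closure condition on $\F$ is needed. None of the three exclusions can be dropped. This determines all graph classes, closed under induced minors or under subgraphs, over which the two properties coincide.
\end{abstract}

\section{Introduction}

We begin with the standard notions. A \emph{structure} $\rs A$ is a finite or countable set $A$ of vertices with relations of a finite type. A \emph{fact} of $\rs A$ is a tuple of one of its relations, together with the name of that relation. A \emph{homomorphism} $\rs A\to\rs B$ is a map sending facts to facts. An \emph{embedding} is an isomorphism onto an induced substructure. We write $\rs A[X]$ for the substructure induced on $X$. We call $\rs A$ a \emph{weak substructure} of $\rs B$ if all its vertices and facts belong to $\rs B$. The \emph{Gaifman graph} $G_{\rs A}$ joins two distinct vertices if they occur in a common fact, and $\rs A$ is \emph{connected} if $G_{\rs A}$ is.

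Throughout, $\F$ is an isomorphism-closed family of finite connected structures. The class $\Forb(\F)$ consists of the structures that receive no homomorphism from a member of $\F$. We call these structures \emph{allowed} and all others \emph{forbidden}. To avoid a trivial case, we assume that a single vertex without facts is allowed. Two families are \emph{equivalent} if they allow the same structures. An allowed structure is \emph{universal} if every allowed structure embeds into it.

A structure is \emph{ultrahomogeneous} if all isomorphisms between its finite induced substructures extend to automorphisms. By \Fraisse's theorem, an amalgamation class of finite structures has an ultrahomogeneous limit. This limit embeds every countable structure whose finite substructures lie in the class. A countable structure is \emph{$\omega$-categorical} if and only if its automorphism group has finitely many orbits on $k$-tuples for each $k$. See \cite{Hodges} for these results.

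\paragraph{Lifts and homogenization.}
A \emph{lift} of $\rs A$ is obtained by adding new relations, and $\rs A$ is its \emph{shadow}. We call $\Forb(\F)$ \emph{homogenizable} if some universal structure has an ultrahomogeneous lift with finitely many new relations. Such a universal structure is $\omega$-categorical.

Cherlin, Shelah and Shi \cite{CSS} showed that $\Forb(\F)$ has an $\omega$-categorical universal graph when $\F$ is a finite family of connected graphs. The following theorem strengthens this. Regular families are defined in Section~\ref{sec:regular}.

\begin{thm}[{\HN{} \cite[Theorem 3.1]{HN}}]\label{thm:HN}
If $\F$ is regular, then $\Forb(\F)$ is homogenizable.
\end{thm}

The same paper has a partial converse \cite[Theorem 4.1]{HN}. It assumes that the minimal cuts of the members of $\F$ have bounded size, and that $\F$ satisfies a closure condition under exchange of pieces.

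The existence of an $\omega$-categorical universal structure is by now understood. It is governed by a condition of Myhill--Nerode type; see Bodirsky, Hils and Martin \cite{BHM} and \cite[Theorem 3.6]{HNRamsey}. Bodirsky, Kn\"auer and Rudolph \cite{BKR} showed that this condition holds when the finite allowed structures are definable in monadic second-order logic (MSO).

Homogenizability is a stronger property. \AT{} \cite{AT} gave a necessary condition for it. They also found an MSO-definable family of treewidth two for which it fails, whereas it holds for MSO-definable families of treewidth one. For finite $\F$, the least arity of the lift was determined in \cite{HN2}; see also \cite{HHN}. For finite duals, Erd\H os, P\'alv\"olgyi, Tardif and Tardos \cite[Theorem 5.3]{EPTT} proved that an antichain of cores has a finite dual exactly when it is a regular family of forests.

\paragraph{Motivation and results.}
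We ask when the sufficient condition of Theorem~\ref{thm:HN} is also necessary.

In Section~\ref{sec:minimal} we prove that \emph{for an antichain of cores $\F$, the class $\Forb(\F)$ is homogenizable if and only if $\F$ is regular}. The least arity of the lift is then the size of the largest minimal separator in a member of $\F$. Nothing is assumed about the shape of the members. An example shows that the statement is false for general families, even up to equivalence.

In Section~\ref{sec:shapes} we treat families that need not be antichains. Suppose that their Gaifman graphs exclude, as induced minors, a complete graph minus an edge, a double fan and a subdivided fan. We prove that \emph{an $\omega$-categorical universal structure exists if and only if $\Forb(\F)$ is homogenizable, if and only if $\F$ is equivalent to a regular family}. This removes the closure condition from \cite[Theorem 4.1]{HN} and weakens the bound on cuts.

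In Section~\ref{sec:dichotomy} we show that the weakened hypothesis is best possible. For graph classes closed under induced minors or under subgraphs, we determine exactly when $\omega$-categoricity implies homogenizability. In particular, the dividing line of \cite{AT} for MSO-definable families is located exactly among the classes closed under induced minors.

Sections~\ref{sec:regular} and~\ref{sec:construction} provide the tools.

\section{Regular families and the index}\label{sec:regular}

Let $S$ be a set of vertices of a graph $G$. A component of $G-S$ is \emph{full} if every vertex of $S$ has a neighbour in it. We call $S$ a \emph{minimal separator} if $G-S$ has at least two full components. For Gaifman graphs these are the minimal g-separating g-cuts of \cite{HN}. Let $\sigma(\rs F)$ be the largest size of a minimal separator of $G_{\rs F}$, or $0$ if there is none. Put $\sigma(\F)=\sup_{\rs F\in\F}\sigma(\rs F)$.

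Symbols such as $\bar a$ always denote tuples of distinct vertices. A \emph{rooted structure} of \emph{width} $k$ is a finite structure $\rs P$ with a distinguished tuple of $k$ distinct vertices, its \emph{root}. We obtain $\rs A\oplus_{\bar a}\rs P$ from the disjoint union of $\rs A$ and $\rs P$ by identifying the root with $\bar a$, keeping the facts of both. For two rooted structures of the same width, $\rs P\oplus\rs Q$ is obtained by identifying their roots.

\begin{defn}[\cite{HN}]
Let $\rs F\in\F$, let $S$ be a minimal separator of $G_{\rs F}$, and let $C$ be a full component. The structure $\rs F[C\cup S]$, rooted at $S$, is a \emph{piece}. For a piece $\rs P$, let $\J(\rs P)$ consist of the rooted structures $\rs Q$ that induce the same structure on the root as $\rs P$ and satisfy $\rs P\oplus\rs Q\in\F$. The family $\F$ is \emph{regular} if there are only finitely many sets $\J(\rs P)$.
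\end{defn}

Let $\K$ be a class of finite structures. For rooted structures of width $k$, write $\rs P\approx_\K\rs P'$ if
$$\rs P\oplus\rs Q\in\K\iff\rs P'\oplus\rs Q\in\K\qquad\text{for all $\rs Q$.}$$
Let $i_\K(k)$ be the number of equivalence classes. We call $\K$ \emph{recognizable} if every $i_\K(k)$ is finite. Intersections of two recognizable classes are recognizable. By the composition theorem for MSO, every MSO-definable class is recognizable \cite{Courcelle,Makowsky}. This applies to connectivity, and to the property $\sigma(\rs F)\le s$ for fixed $s$.

\begin{observation}\label{obs:regular}
A recognizable family $\F$ with $\sigma(\F)<\infty$ is regular.
\end{observation}

Indeed, the pieces have bounded width, and $\J(\rs P)$ is determined by the $\approx_\F$-class of $\rs P$ and the structure induced on its root.

When $\K$ is the class of finite forbidden structures we write simply $\approx$ and $i(k)$, and call $i$ the \emph{index} of $\F$. Equivalent families have the same index. Put
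$$\I(\rs A,\bar a)=\{\rs P:\ \rs A\oplus_{\bar a}\rs P\text{ is forbidden}\}.$$
A structure is forbidden only if one of its finite substructures is. Hence $\I(\rs A,\bar a)$ is a union of $\approx$-classes, even for infinite $\rs A$. So it takes at most $2^{i(k)}$ values on tuples of length $k$.

The next observation is well known \cite{BHM,HN}.

\begin{observation}\label{obs:index}
If $\Forb(\F)$ has an $\omega$-categorical universal structure $\rs U$, then $i(k)$ is finite for every $k$.
\end{observation}

\begin{proof}
Let $O(\rs P)\subseteq U^k$ be the set of images of the root under homomorphisms $\rs P\to\rs U$. It is a union of orbits, so it takes finitely many values. The structure $\rs P\oplus\rs Q$ is allowed if and only if $O(\rs P)$ meets $O(\rs Q)$.
\end{proof}

The following lemma belongs to the theory of minimal triangulations (see \cite{PS}). We include a direct proof.

\begin{lem}\label{lem:decomposition}
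Let $G$ be a finite graph whose minimal separators have size at most $n$. Let $L,M,N$ partition its vertices, with no edge between $L$ and $N$. Then $G$ has a tree decomposition in which adjacent bags share at most $n$ vertices and every bag lies in $L\cup M$ or in $M\cup N$.
\end{lem}

\begin{proof}
We use induction on the number of vertices. If $L$ or $N$ is empty, one bag suffices. Otherwise take $u\in L$, $v\in N$ and an inclusion-minimal set $X\subseteq M$ separating them. The components $C\ni u$ and $C'\ni v$ of $G-X$ are full, so $|X|\le n$. Let $G_1$ and $G_2$ arise from $G[C\cup X]$ and $G-C$ by making $X$ a clique. Both are smaller than $G$, and neither has an edge between $L$ and $N$. Each $G_i$ is disjoint from a full component $C^*$ of $G-X$.

Let $Y$ be a minimal separator of $G_i$, with full components $D$ and $D'$. As $X$ is a clique, we may assume that $D$ avoids $X$. Then $D$ is a full component of $G-Y$. If $D'$ avoids $X$, the same holds for $D'$. Otherwise $D'\cup C^*$ is connected in $G$ and contains a neighbour of every vertex of $Y$, since every added edge can be replaced by a path through $C^*$. In both cases $Y$ is a minimal separator of $G$, so $|Y|\le n$.

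By induction $G_1$ and $G_2$ have decompositions as required. Each has a bag containing the clique $X$. Join these two bags.
\end{proof}

\section{Construction of universal structures}\label{sec:construction}

We need a version of Theorem~\ref{thm:HN} whose hypothesis concerns the index rather than the pieces. The case $n=\infty$ is essentially known \cite{BHM,HNRamsey}. The use of complete structures follows the complete lifts of \cite{HN2}.

\begin{thm}\label{thm:construction}
Let $n\in\mathbb N\cup\{\infty\}$. Suppose that $\sigma(\F)\le n$ and that $i(k)$ is finite for every integer $k\le n$. Then some universal structure for $\Forb(\F)$ has an ultrahomogeneous lift with new relations of arity at most $n$, finitely many of each arity.

In particular, this universal structure is $\omega$-categorical, and for finite $n$ the class is homogenizable.
\end{thm}

The main step is a gluing lemma, which will also be used for the converse.

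\begin{lem}\label{lem:gluing}
Let $\sigma(\F)\le n$. Let $\rs A,\rs B$ be allowed, let $Z\subseteq A\cap B$, and suppose that $\I(\rs A,\bar z)=\I(\rs B,\bar z)$ for all $\bar z$ in $Z$ of length at most $n$. Let $\rs D$ be a structure with $D=D_A\cup D_B$ and $D_A\cap D_B=Z$, in which every fact lies in $D_A$ or in $D_B$. If there are homomorphisms $f:\rs D[D_A]\to\rs A$ and $g:\rs D[D_B]\to\rs B$ fixing $Z$ pointwise, then $\rs D$ is allowed.
\end{lem}

\begin{proof}
Say that $(\rs A,\bar a)$ \emph{absorbs} $\rs P$ if $\rs A'\oplus_{\bar a}\rs P$ is allowed for every allowed $\rs A'$ containing $\rs A$ as a weak substructure.

First, for $\bar z$ as in the statement, $(\rs A,\bar z)$ and $(\rs B,\bar z)$ absorb the same structures. Suppose that $(\rs A,\bar z)$ absorbs $\rs P$, and let $\rs B'$ be allowed and contain $\rs B$. No finite substructure of $\rs B'$ rooted at $\bar z$ lies in $\I(\rs B,\bar z)=\I(\rs A,\bar z)$. So the structure obtained by gluing $\rs A$ and $\rs B'$ along $\bar z$ is allowed. It contains $\rs A$, so it stays allowed when $\rs P$ is attached at $\bar z$. Hence $\rs B'\oplus_{\bar z}\rs P$ is allowed. The other direction is symmetric.

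Now suppose that $h:\rs F\to\rs D$ with $\rs F\in\F$. Apply Lemma~\ref{lem:decomposition} to $G_{\rs F}$ and the preimages of $D_A\setminus Z$, $Z$ and $D_B\setminus Z$. Root the resulting tree. To a node $t$ with bag $\beta_t$ assign a \emph{side} $\rs A_t\in\{\rs A,\rs B\}$ and a homomorphism $h_t:\rs F[\beta_t]\to\rs A_t$, namely $fh$ or $gh$.

Let $X_t$ be the intersection of $\beta_t$ with the bag of its parent; at the root of the tree it is empty. Let $\bar x_t$ list $h_t(X_t)$. Take the substructure of $\rs F$ on the union of the bags at and below $t$, and identify vertices of $X_t$ that have the same image under $h_t$. Call the result $\rs P_t$, and root it at the image of $X_t$.

We show by induction that $(\rs A_t,\bar x_t)$ absorbs $\rs P_t$. Let $c$ be a child of $t$. If $c$ and $t$ have different sides, then $h(X_c)\subseteq Z$ and $|X_c|\le n$. Thus in all cases $h_t$ and $h_c$ agree on $X_c$, and $(\rs A_t,\bar x_c)$ absorbs $\rs P_c$. Let $\rs A'$ be allowed and contain $\rs A_t$. Attaching the structures $\rs P_c$ one after another gives an allowed structure $\rs A''$. Every fact of $\rs F$ lies in a bag. So $h_t$ and the natural maps into the copies of the $\rs P_c$ define a homomorphism $\rs A'\oplus_{\bar x_t}\rs P_t\to\rs A''$. This completes the induction.

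At the root of the tree we conclude that $\rs F$ is allowed, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
In this proof all tuples $\bar a,\bar z$ have length at most $n$. Call an allowed structure $\rs S$ \emph{complete} if, for every $\bar a$, every $\rs P\notin\I(\rs S,\bar a)$ has a homomorphism to $\rs S$ sending its root to $\bar a$. Every allowed structure is a weak substructure of a complete one. To see this, go through all pairs $(\bar a,\rs P)$ in countably many steps, including those that arise along the way, and attach $\rs P$ at $\bar a$ whenever the result is allowed.

If $\rs A$ is a weak substructure of a complete $\rs S$, lift $\rs A$ by recording $\I(\rs S,\bar a)$ for each non-empty $\bar a$ in $A$. This uses finitely many relations of each arity. Let $\mathcal L$ be the class of finite lifts obtained in this way. It is hereditary, and every allowed structure has a lift whose finite substructures are in $\mathcal L$. By \Fraisse's theorem it suffices to prove amalgamation, also over the empty set.

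Let two members of $\mathcal L$ have shadows $\rs A,\rs B$, come from complete structures $\rs S,\rs T$, and agree on $Z=A\cap B$. Form $\rs A^+$ by attaching to $\rs A$, at every $\bar a$, a new copy of every $\rs P\notin\I(\rs S,\bar a)$. By completeness, the identity on $A$ extends to a homomorphism $\rs A^+\to\rs S$. Define $\rs B^+$ likewise, and let $\rs D$ be the union of $\rs A^+$ and $\rs B^+$ over $Z$.

Consider a fact of $\rs B^+$ inside $Z$. If it is a fact of $\rs B$, then it is a fact of $\rs A$. Otherwise it lies in the root of an attached structure, so it is a fact of $\rs T$ on at most $n$ vertices $\bar z$. This single fact, rooted at $\bar z$, is not in $\I(\rs T,\bar z)=\I(\rs S,\bar z)$. By completeness it is a fact of $\rs S$. The same holds with the sides exchanged. Lemma~\ref{lem:gluing} therefore shows that $\rs D$ is allowed.

Extend $\rs D$ to a complete $\rs S'$, and let $\bar a$ lie in $A$. If $\rs P\notin\I(\rs S,\bar a)$, then $\rs S'$ contains a copy of $\rs P$ at $\bar a$, so $\rs P\notin\I(\rs S',\bar a)$. If $\rs P\in\I(\rs S,\bar a)$, then $\rs S_0\oplus_{\bar a}\rs P$ is forbidden for a finite substructure $\rs S_0$ of $\rs S$. A copy of $\rs S_0$ was attached at $\bar a$, so $\rs P\in\I(\rs S',\bar a)$. Thus $\I(\rs S',\bar a)=\I(\rs S,\bar a)$, and likewise for $\rs B$ and $\rs T$. The union of $\rs A$ and $\rs B$, lifted by means of $\rs S'$, is the required amalgam.
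\end{proof}

\section{Necessity of regularity for minimal families}\label{sec:minimal}

A finite structure is a \emph{core} if all its endomorphisms are automorphisms. A family is \emph{minimal} if it is an antichain of cores, that is, its members are cores and there is no homomorphism between non-isomorphic members. Every antichain is equivalent to the minimal family of its cores.

\begin{thm}\label{thm:minimal}
For a minimal family $\F$ the following conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $\F$ is regular.
\item[$(b)$] $\Forb(\F)$ is homogenizable.
\item[$(c)$] $\sigma(\F)$ is finite, and $i(k)$ is finite for every $k\le\sigma(\F)$.
\end{enumerate}
When they hold, the least $r$ such that the lift can be chosen with new relations of arity at most $r$ is $\sigma(\F)$.
\end{thm}

A \emph{section} of a homomorphism $p:\rs K\to\rs F$ is a homomorphism $s:\rs F\to\rs K$ with $ps=\mathrm{id}$.

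\begin{lem}\label{lem:sections}
Let $\F$ be minimal. If $\rs F\in\F$, then every homomorphism from a forbidden structure to $\rs F$ has a section. Conversely, if $\rs F$ is finite and forbidden, and every homomorphism from a finite forbidden structure to $\rs F$ has a section, then $\rs F\in\F$.
\end{lem}

\begin{proof}
Let $\rs F\in\F$ and $p:\rs K\to\rs F$ with $\rs K$ forbidden. A member of $\F$ that maps to $\rs K$ maps to $\rs F$, and so is isomorphic to $\rs F$. Thus there is $e:\rs F\to\rs K$. Then $pe$ is an automorphism, and $e(pe)^{-1}$ is a section.

Conversely, take $p:\rs F'\to\rs F$ with $\rs F'\in\F$, and a section $s$. Then $sp$ is an automorphism of $\rs F'$, so $p$ and $s$ are inverse isomorphisms.
\end{proof}

The lower bound on the arity uses the counting argument of \AT{} \cite{AT}. Let $\rs F$ be a finite structure, $S$ a minimal separator of $G_{\rs F}$, and $C$ a full component. For $t\ge1$ and $W\subseteq[t]^S$, define $\rs K_W$ as follows. Start with the set $S\times[t]$. For each $w\in[t]^S$ attach a new copy of $\rs F[C\cup S]$ if $w\in W$, and a new copy of $\rs F[F\setminus C]$ if $w\notin W$. In both cases identify each $v\in S$ with $(v,w(v))$.

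\begin{lem}\label{lem:counting}
\begin{enumerate}
\item[$(1)$] Suppose that $\rs F$ is forbidden, $|S|=s\ge1$, and every $\rs K_W$ is allowed. Then no universal structure has an ultrahomogeneous lift with finitely many new relations, all of arity less than $s$.
\item[$(2)$] If $\F$ is minimal and $\rs F\in\F$, then every $\rs K_W$ is allowed.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Suppose that a universal $\rs U$ has such a lift, with $N$ new relations. Embed every $\rs K_W$ into $\rs U$. The structure induced by $\rs K_W$ on $S\times[t]$ does not depend on $W$, and it has at most $2^{N(st)^{s-1}}$ lifts. For large $t$ this is less than $2^{t^s}$. So two different sets $W,W'$ give the same lift on $S\times[t]$. By ultrahomogeneity we may assume that the two embeddings agree on $S\times[t]$. For $w$ in the symmetric difference of $W$ and $W'$, the two copies attached at $w$ combine to a homomorphism $\rs F\to\rs U$. This is a contradiction.

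$(2)$ By Lemma~\ref{lem:sections} it suffices to show that the projection $\rs K_W\to\rs F$ has no section. Since $C$ is connected, a section sends it into a single copy, attached at some $w\in W$. Since $C$ is full, the section sends each $v\in S$ to $(v,w(v))$. The same argument for a second full component gives $w\notin W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Theorem~\ref{thm:HN} gives $(a)\Rightarrow(b)$. Theorem~\ref{thm:construction} gives $(c)\Rightarrow(b)$, with arity at most $\sigma(\F)$. Lemma~\ref{lem:counting} and Observation~\ref{obs:index} give $(b)\Rightarrow(c)$ and the lower bound on the arity.

It remains to prove $(c)\Rightarrow(a)$. The difficulty is that the index records whether $\rs P\oplus\rs Q$ is forbidden, whereas regularity asks whether it is a minimal forbidden core. We encode the latter property by a finite amount of data. Put $n=\sigma(\F)$. Fix $1\le k\le n$, and identify all roots of width $k$ with $R=\{1,\dots,k\}$. A \emph{pair} $(\rs P,\rs Q)$ consists of a piece $\rs P$ of width $k$ and some $\rs Q\in\J(\rs P)$.

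\medskip\noindent\emph{Shapes.}
Let $(\rs P,\rs Q)$ be a pair and $\rs F=\rs P\oplus\rs Q$. The graph $G_{\rs F}-R$ has fewer than $i(k)$ components. Otherwise, let $\rs F_j$ be the substructure on $R$ and the first $j$ components, rooted at $R$. We would have $\rs F_j\approx\rs F_{j'}$ for some $0\le j<j'$. Deleting the components numbered $j+1,\dots,j'$ would leave a proper forbidden substructure, contrary to Lemma~\ref{lem:sections}.

Divide the facts of $\rs F$ into \emph{parts} $\rs D_0,\dots,\rs D_m$. Each component of $G_{\rs F}-R$ gives the part formed by the facts that meet it. Each fact inside $R$ is a part by itself. The vertices of a part are those occurring in its facts. Let $\rs D_0$ come from the component $P\setminus R$, and put $X_j=D_j\cap R$. Then $X_0=R$.

The \emph{shape} of the pair is the sequence whose $j$th term is $X_j$ if $\rs D_j$ comes from a component, and is $\rs D_j$ otherwise. As $m$ is bounded, there are finitely many shapes.

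\medskip\noindent\emph{Frames.}
Fix a shape. A \emph{frame} consists of a set $Z$, a map $\pi:Z\to R$, and, for each $j$, a set $W_j$ of maps $w:X_j\to Z$ with $\pi w=\mathrm{id}$. We require that no $w:R\to Z$ satisfies $w|_{X_j}\in W_j$ for all $j$.

Frames are relational structures of a finite type. Finite frames are closed under free amalgamation, because an offending $w$ belongs to $W_0$ and hence lies in one of the two factors. Let $(Z^*,\pi,W_0,\dots,W_m)$ be their \Fraisse{} limit.

Let $\rs F$ be any structure with parts $\rs D_0,\dots,\rs D_m$ of the given shape. A \emph{patch} of type $j$ is a finite structure $\rs V$ with a homomorphism $p:\rs V\to\rs D_j$ such that:
\begin{itemize}
\item $p^{-1}(X_j)=V\cap Z^*$, and $p$ agrees with $\pi$ on this set;
\item every section $s$ of $p$ satisfies $s|_{X_j}\in W_j$.
\end{itemize}
Let $\rs K(\rs F)$ be the union of $Z^*$ and one copy of each patch (up to isomorphism over $Z^*$ commuting with $p$), the copies being disjoint outside $Z^*$. It is countable, and every automorphism of the frame $Z^*$ extends to it. Its facts inside $Z^*$ come from the one-fact parts, and so depend only on the shape. It has two further properties.

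\smallskip
(K1) \emph{The projection $\rs K(\rs F)\to\rs F$ has no section.}
Suppose $s$ is a section. If $\rs D_j$ comes from a component, then $s$ maps this component into a single patch of type $j$, by connectivity. Hence it maps all facts of $\rs D_j$ into that patch. If $\rs D_j$ is a single fact, its image also belongs to a patch of type $j$. So $s|_{X_j}\in W_j$ for every $j$, which is impossible in a frame.

\smallskip
(K2) \emph{If $\rs K$ is finite and $q:\rs K\to\rs F$ has no section, then $\rs K\to\rs K(\rs F)$.}
On $Z=q^{-1}(R)$ take the map $q$ and the sets
$$\{s|_{X_j}:\ s:\rs D_j\to\rs K,\ qs=\mathrm{id}\},\qquad 0\le j\le m.$$
This is a frame, since otherwise sections over the parts would combine to a section of $q$. Embed this frame into $Z^*$. The vertices and facts of $\rs K$ lying over $\rs D_j$ then form a patch of type $j$. These patches cover $\rs K$, which proves (K2).

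\medskip\noindent\emph{Codes.}
For a pair $(\rs P,\rs Q)$, the structure $\rs K(\rs P\oplus\rs Q)$ is allowed by (K1) and Lemma~\ref{lem:sections}. The \emph{code} of the pair consists of its shape, the $\approx$-class of $\rs P$, and the function
$$\bar z\longmapsto\I(\rs K(\rs P\oplus\rs Q),\bar z)$$
on tuples in $Z^*$ of length at most $n$. This function is constant on the finitely many orbits of such tuples under the automorphisms of the frame. Its values lie in a fixed finite set. Hence there are finitely many codes.

Suppose that $(\rs P,\rs Q)$ and $(\rs P',\rs Q')$ have the same code. We claim that $\rs Q\in\J(\rs P')$. The shapes agree, so $\rs P'$ and $\rs Q$ induce the same structure on $R$. The structure $\rs P'\oplus\rs Q$ is forbidden, since $\rs P'\approx\rs P$. Moreover, $\rs K(\rs P'\oplus\rs Q)$ is the union, over $Z^*$, of the patches of type $0$ of $\rs K(\rs P'\oplus\rs Q')$ and the patches of the other types of $\rs K(\rs P\oplus\rs Q)$. These three structures have the same facts inside $Z^*$. By Lemma~\ref{lem:gluing}, $\rs K(\rs P'\oplus\rs Q)$ is allowed.

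By (K2), every homomorphism from a finite forbidden structure to $\rs P'\oplus\rs Q$ therefore has a section. Lemma~\ref{lem:sections} gives $\rs P'\oplus\rs Q\in\F$, as claimed.

Consequently $\J(\rs P)$ is determined by the set of codes of the pairs with first entry $\rs P$. There are finitely many such sets for each $k\le n$, so $\F$ is regular.
\end{proof}

\paragraph{Example.}
Minimality cannot be omitted, even if we ask only for an equivalent regular family. View a structure with two ternary relations as a system of equations $x+y+z=0$ and $x+y+z=1$ over $\mathbb Z_2$. Let $\F$ consist of the finite connected systems without a solution. Systems coloured by a solution have free amalgamation, so $\Forb(\F)$ is homogenizable.

Suppose $\F$ were equivalent to $\F'$ with $\sigma(\F')=n<\infty$. For $b\in\mathbb Z_2$, let $\rs A_b$ express $z_1+\dots+z_{n+4}=b$ by the usual chain of equations, each containing an auxiliary variable. Any values of at most $n$ of the $z_j$ extend to a solution of $\rs A_b$. Hence $\I(\rs A_0,\bar z)=\I(\rs A_1,\bar z)$ for all such tuples. By Lemma~\ref{lem:gluing} the union of $\rs A_0$ and $\rs A_1$ over the $z_j$ would be solvable, which it is not.

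\section{Families with unbounded cuts}\label{sec:shapes}

Two disjoint vertex sets are \emph{adjacent} if some edge joins them. A graph $H$ is an \emph{induced minor} of $G$ if there are disjoint connected \emph{branch sets} in $G$, one for each vertex of $H$, that are adjacent exactly when the corresponding vertices are. We use three series of graphs:
\begin{itemize}
\item The \emph{near-clique} $\NK_n$ consists of a clique $z_1,\dots,z_n$ and two non-adjacent vertices $x,y$ joined to every $z_j$.
\item The \emph{double fan} $\DF_n$ consists of a path $z_1\dots z_n$ and two non-adjacent vertices $x,y$ joined to every $z_j$.
\item The \emph{subdivided fan} $\SF_n$ consists of a path $p_1\dots p_n$, a vertex $x$, and vertices $s_1,\dots,s_n$, where $s_j$ is joined to $p_j$ and to $x$.
\end{itemize}
A graph is \emph{$n$-free} if it has none of $\NK_n$, $\DF_n$, $\SF_n$ as an induced minor.

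\begin{thm}\label{thm:shapes}
Suppose that, for some $n$, the Gaifman graphs of all members of $\F$ are $n$-free. Then the following conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $\F$ is equivalent to a regular family.
\item[$(b)$] $\Forb(\F)$ is homogenizable.
\item[$(c)$] $\Forb(\F)$ has an $\omega$-categorical universal structure.
\item[$(d)$] The index $i(k)$ is finite for every $k$.
\end{enumerate}
They hold whenever $\F$ is recognizable, and in particular whenever $\F$ is MSO-definable.
\end{thm}

The hypothesis holds if $\sigma(\F)<n$. Indeed, each of the three graphs has a minimal separator of size $n$. In a graph containing it as an induced minor, a set separating the two full components must meet all $n$ branch sets of that separator. The hypothesis also covers families with $\sigma(\F)=\infty$, for instance those whose Gaifman graphs are subdivisions of the graphs $K_{2,m}$.

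The proof rests on the following statement about graphs.

\begin{prop}\label{prop:graphs}
For all $n,q$ there is $s$ with the following property. Let $G$ be a finite $n$-free graph such that $G-X$ has at most $q$ components whenever $|X|\le n+1$. Then every minimal separator of $G$ has size at most $s$.
\end{prop}

We need two lemmas. The first is a variant of the star--comb lemma \cite{Diestel}. For a vertex $v$ of a rooted tree $T$, let $T_v$ be the subtree formed by $v$ and its descendants.

\begin{lem}\label{lem:tree}
For each $m$, if a finite rooted tree $T$ contains sufficiently many disjoint subtrees, called \emph{blobs}, then one of the following holds:
\begin{enumerate}
\item[$(1)$] For some vertex $v$, at least $m$ components of $T-v$ contain a blob.
\item[$(2)$] There are vertices $v_1,\dots,v_{m+1}$, each a descendant of the preceding one, such that every $T_{v_j}$ contains at least two blobs and every $T_{v_j}\setminus T_{v_{j+1}}$ contains a blob.
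\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $(1)$ fails. Let $b(v)$ be the number of blobs contained in $T_v$. At most one of them contains $v$. So if $b(v)\ge2$, some child $c$ has $b(c)\ge(b(v)-1)/m$. Descend from the root $v_1$ through such children. Let $v_{j+1}$ be the first vertex on the way with $b(v_{j+1})\le b(v_j)-2$. Then $b(v_{j+1})\ge(b(v_j)-2)/m$. If $b(v_1)$ is large enough, we obtain $m+1$ vertices with $b(v_j)\ge2$. At least two blobs lie in $T_{v_j}$ but not in $T_{v_{j+1}}$, and at most one of them meets $T_{v_{j+1}}$.
\end{proof}

A \emph{chain} is a sequence $Q_1,\dots,Q_m$ of disjoint connected sets in which consecutive sets are adjacent.

\begin{lem}\label{lem:chain}
For each $n$ there is $m$ such that a graph with a chain $Q_1,\dots,Q_m$ is not $n$-free in either of the following situations:
\begin{enumerate}
\item[$(1)$] Two non-adjacent vertices $x,y$ outside the chain are adjacent to every $Q_j$.
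\item[$(2)$] There are disjoint connected sets $S_1,\dots,S_m,Y$ outside the chain such that each $S_j$ is adjacent to $Q_j$ and to $Y$, and $Y$ is adjacent to no $Q_j$.
\end{enumerate}
\end{lem}

\begin{proof}
In situation $(1)$ put $S_j=\emptyset$. Write $Q[i,j)=Q_i\cup\dots\cup Q_{j-1}$. Colour each quadruple $i<j<k<l$ by recording which of $Q[i,j),S_i$ are adjacent to which of $Q[k,l),S_k$. By Ramsey's theorem, for large $m$ there is a monochromatic set $i_1<\dots<i_{3n+4}$. For $a\le 3n+3$ put
$$Q'_a=Q[i_a,i_{a+1}),\qquad S'_a=S_{i_a},\qquad W_a=Q'_a\cup S'_a.$$
The adjacencies between $Q'_a,S'_a$ and $Q'_b,S'_b$ are the same for all $b\ge a+2$.

Suppose there are no such adjacencies. In situation $(1)$, the sets $W_1,\dots,W_n$ together with $x,y$ give $\DF_n$. In situation $(2)$, the sets $Q'_{3a-2}\cup Q'_{3a-1}\cup Q'_{3a}$ and $S'_{3a-1}$ for $a\le n$, together with $Y$, give $\SF_n$.

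Otherwise $W_1,W_3,\dots,W_{2n+3}$ are pairwise adjacent. In situation $(1)$, any $n$ of them together with $x,y$ give $\NK_n$. Consider situation $(2)$. If $S'_a$ is adjacent to $S'_b$ for $b\ge a+2$, then $S'_1,S'_3,\dots,S'_{2n-1}$, the union of the chain, and $Y$ give $\NK_n$. If not, one of $Q'_1$ and $Q'_{2n+3}$ is adjacent to all of $W_3,W_5,\dots,W_{2n+1}$. These $n+1$ sets and $Y$ give $\NK_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graphs}]
Let $S$ be a large minimal separator with full components $A$ and $B$. We make $n+2$ steps. At each step, ``many'' denotes a number that tends to infinity with the corresponding number of the previous step, for fixed $n$ and $q$.

The first two steps use the following claim. \emph{Let $C$ and $Y$ be disjoint non-adjacent connected sets. Suppose that many disjoint connected blobs outside $C\cup Y$ are adjacent to both. Then there are $v\in C$ and many disjoint connected sets, contained in the union of $C\setminus\{v\}$ and the blobs, that are adjacent to $v$ and to $Y$.}

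To prove it, take a spanning tree of $C$, rooted anywhere. Attach to it a spanning tree of each blob by a single edge, and apply Lemma~\ref{lem:tree}. In outcome $(2)$ all $v_j$ lie in $C$. The sets $C\cap(T_{v_j}\setminus T_{v_{j+1}})$ then form a chain, and each is adjacent to its own blob. This contradicts Lemma~\ref{lem:chain}$(2)$. So outcome $(1)$ holds, and necessarily $v\in C$. The components of $T-v$ that contain a blob are the required sets.

Apply the claim to $C=A$, $Y=B$ and the singletons of $S$, obtaining $x_1\in A$. Apply it again to $C=B$, $Y=\{x_1\}$ and the new sets, obtaining $x_2\in B$. The vertices $x_1,x_2$ are not adjacent.

We have now reached the case $j=2$ of the following situation: there are a set $X=\{x_1,\dots,x_j\}$ and many disjoint connected blobs in $G-X$, each adjacent to every vertex of $X$. If $j\le n+1$, many of the blobs lie in one component of $G-X$. Choose a spanning tree of this component in which they are subtrees, and apply Lemma~\ref{lem:tree}. In outcome $(2)$, the sets $T_{v_a}\setminus T_{v_{a+1}}$ form a chain, each adjacent to $x_1$ and $x_2$. This contradicts Lemma~\ref{lem:chain}$(1)$. Outcome $(1)$ gives a vertex $x_{j+1}$ and new blobs, each containing an old one. So we have the same situation for $j+1$.

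Finally we reach $j=n+2$ with at least $n$ blobs $S_1,\dots,S_n$. The sets $S_a\cup\{x_{a+2}\}$ together with $x_1,x_2$ give $\NK_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
Theorem~\ref{thm:HN} and Observation~\ref{obs:index} give $(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(d)$. If $(d)$ holds, let $\K$ be the class of finite connected forbidden structures. If $\F$ is recognizable, let $\K=\F$. In either case $\K$ is a recognizable class of connected forbidden structures containing $\F$. We derive $(a)$.

Let $\rs F\in\F$. Choose an inclusion-minimal $V\subseteq F$ such that $\rs F[V]\in\K$ and $G_{\rs F[V]}=G_{\rs F}[V]$. The second requirement matters for relations of arity above two. It ensures that $G=G_{\rs F[V]}$ is $n$-free.

Let $X\subseteq V$ have size $k\le n+1$, and let $C_1,\dots,C_c$ be the components of $G-X$. Put $e=\binom k2$. Suppose that $c>e+i_\K(k)$. Every edge inside $X$ is witnessed by a fact of $\rs F[V]$, and this fact meets at most one component. Number the components so that the chosen witnesses lie in $X\cup C_1\cup\dots\cup C_e$.

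Let $\rs F_j=\rs F[X\cup C_1\cup\dots\cup C_j]$, rooted at $X$. Then $\rs F_j\approx_\K\rs F_{j'}$ for some $e\le j<j'\le c$. Deleting $C_{j+1},\dots,C_{j'}$ preserves membership in $\K$. It also preserves a witness for every remaining edge. This contradicts the choice of $V$, so $c\le e+i_\K(k)$.

By Proposition~\ref{prop:graphs}, $\sigma(\rs F[V])\le s$ for some $s$ depending only on $n$ and $\K$. Put $\F'=\{\rs F'\in\K:\sigma(\rs F')\le s\}$. All its members are forbidden, and every member of $\F$ contains one of them. So $\F'$ is equivalent to $\F$. It is recognizable, and hence regular by Observation~\ref{obs:regular}.
\end{proof}

\section{Non-existence of lifts and the dividing line}\label{sec:dichotomy}

Let $\G$ be a class of finite graphs. A family of structures is \emph{over} $\G$ if the Gaifman graphs of its members lie in $\G$. Call $\G$ \emph{tame} if, for every family $\F$ over $\G$ of any finite type, the existence of an $\omega$-categorical universal structure implies that $\Forb(\F)$ is homogenizable.

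\begin{thm}\label{thm:dichotomy}
\begin{enumerate}
\item[$(1)$] A class $\G$ closed under induced minors is tame if and only if it contains none of $\NK_n$, $\DF_n$, $\SF_n$ for some $n$. This is also equivalent to $\Forb(\F)$ being homogenizable for every MSO-definable family $\F$ over $\G$.
\item[$(2)$] A class $\G$ closed under subgraphs is tame if and only if, for some $n$, no member has $\DF_n$ or $\SF_n$ as a minor.
\end{enumerate}
\end{thm}

In both parts sufficiency follows from Theorem~\ref{thm:shapes}, since $\DF_n$ is a subgraph of $\NK_n$. For necessity we turn the three series of graphs into structures, for $n\ge1$:
\begin{itemize}
\item $\rs{DF}_n$ has the facts $\mathsf{first}(z_1)$, $\mathsf{last}(z_n)$, $\mathsf{next}(z_j,z_{j+1})$, $\mathsf{red}(x,z_j)$ and $\mathsf{blue}(y,z_j)$.
\item $\rs{NK}_n$ has, in addition, the facts $\mathsf{all}(z_j,z_{j'})$ for $j\ne j'$.
\item $\rs{SF}_n$ has the facts $\mathsf{first}(p_1)$, $\mathsf{last}(p_n)$, $\mathsf{next}(p_j,p_{j+1})$, $\mathsf{red}(x,s_j)$ and $\mathsf{blue}(p_j,s_j)$.
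\end{itemize}
The first family is essentially the running example of \cite{AT}.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}$(1)$]
Each series is increasing under induced subgraphs. So if the condition fails, $\G$ contains a whole series. Let $\F$ be the corresponding family of structures. It is MSO-definable.

A homomorphism between two members of $\F$ preserves the $\mathsf{next}$-path and its ends, and so is the identity. Thus $\F$ is minimal. Since $\sigma(\F)=\infty$, Theorem~\ref{thm:minimal} shows that $\Forb(\F)$ is not homogenizable.

A finite structure is forbidden exactly when it has a $\mathsf{next}$-path from a $\mathsf{first}$ vertex to a $\mathsf{last}$ vertex with the following property, according to the series:
\begin{itemize}
\item For $\rs{DF}$, there are $x,y$ such that $\mathsf{red}(x,z)$ and $\mathsf{blue}(y,z)$ hold for every $z$ on the path.
\item For $\rs{NK}$, the same holds, and the path lies in a set whose distinct vertices are pairwise related by $\mathsf{all}$.
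\item For $\rs{SF}$, there is $x$ such that each $p$ on the path has some $s$ with $\mathsf{red}(x,s)$ and $\mathsf{blue}(p,s)$.
\end{itemize}
These conditions are expressible in MSO, so the index is finite. Theorem~\ref{thm:construction} with $n=\infty$ gives an $\omega$-categorical universal structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}$(2)$]
Suppose that the condition fails. Then all $\SF_n$, or all $\DF_n$, are minors of members of $\G$. We stretch the corresponding structures so that they fit into $\G$.

\medskip\noindent\emph{Stretchings.}
Add a binary relation $\mathsf{link}$. A \emph{stretching} of $\rs{SF}_n$ is obtained by replacing each $p_j$ by a path and $x$ by a tree. These paths and the tree carry $\mathsf{link}$ in both directions on every edge, and as a loop on every vertex. Each original fact is kept, with every replaced entry moved to some vertex of the path or tree that replaces it. These vertices are the \emph{marks}.

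For $\ell\in\mathbb N\cup\{\infty\}$, the stretching has \emph{radius} $\ell$ if all marks of the tree are within distance $\ell$ of one of its vertices. Stretchings of $\rs{DF}_n$ of radius $(\ell,\ell')$ are defined in the same way, with paths for the $z_j$ and trees for $x$ and $y$. Let $\mathcal H$ be the family of all stretchings, for all $n$, of the relevant series with a fixed radius. The radius will be chosen below.

The \emph{link graph} of a structure consists of the vertices with a $\mathsf{link}$-loop, two being adjacent if they are linked in both directions. Call $a$ \emph{$\ell$-close} to $x$ if the link graph has a path from $x$ to $a$ of length at most $\ell$.

A finite structure receives a homomorphism from a member of $\mathcal H$ exactly when the following holds. There are a vertex $x$ (and, for $\rs{DF}$, a vertex $y$) and components $\kappa_1,\dots,\kappa_n$ of the link graph such that:
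\begin{itemize}
\item $\kappa_1$ contains a $\mathsf{first}$ vertex, $\kappa_n$ contains a $\mathsf{last}$ vertex, and a $\mathsf{next}$-fact leads from each $\kappa_j$ to $\kappa_{j+1}$;
\item for $\rs{SF}$, each $\kappa_j$ contains a vertex $p$ with $\mathsf{blue}(p,s)$ and $\mathsf{red}(a,s)$, for some $s$ and some $a$ that is $\ell$-close to $x$;
\item for $\rs{DF}$, each $\kappa_j$ receives a $\mathsf{red}$-fact from a vertex $\ell$-close to $x$, and a $\mathsf{blue}$-fact from a vertex $\ell'$-close to $y$.
\end{itemize}
This is expressible in MSO. By Theorem~\ref{thm:construction}, $\Forb(\mathcal H)$ has an $\omega$-categorical universal structure.

Let $\rs F$ be $\rs{SF}_n$ or $\rs{DF}_n$, as appropriate, with a $\mathsf{link}$-loop added at every vertex. It is forbidden. Take its separator $\{s_1,\dots,s_n\}$ or $\{z_1,\dots,z_n\}$. In the resulting structures $\rs K_W$ the relation $\mathsf{link}$ consists of loops only. So a homomorphism from a stretching to $\rs K_W$ collapses all the paths and trees, and gives a homomorphism from an unstretched structure. By Lemma~\ref{lem:counting}$(2)$, applied to the unstretched family, there is none. As $n$ is arbitrary, Lemma~\ref{lem:counting}$(1)$ shows that $\Forb(\mathcal H)$ is not homogenizable.

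It remains to choose the radius so that $\mathcal H$ is equivalent to its subfamily over $\G$.

\medskip\noindent\emph{Choice of the radius.}
Take a model of $\SF_N$ or $\DF_{2N}$ as a minor, and a path $Q$ running in order through the branch sets of the path of that graph. We obtain the following subgraphs.
\begin{itemize}
\item For $\SF_N$, each branch set on the path gives a path from $Q$ to the branch set of $x$ with at least one inner vertex. Keep its first inner vertex and add its other inner vertices to that branch set. We get a tree $X$ disjoint from $Q$, and vertices $a_1,\dots,a_N$ of $X$, not necessarily distinct. They are joined to distinct vertices of $Q$, in order, by paths of length two with distinct middle vertices outside $X\cup Q$.
\item For $\DF_{2N}$, use the odd branch sets for $x$ and the even ones for $y$, and add all inner vertices of the connecting paths to the branch sets of $x$ and $y$. We get disjoint trees $X,Y$ off $Q$, with vertices $a_j\in X$ and $b_j\in Y$. The vertices $a_1,b_1,a_2,b_2,\dots$ are joined by edges to distinct vertices of $Q$, in this order.
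\end{itemize}

Let $N\to\infty$. Suppose that for every $m$ one of the trees $X$ has $m$ of the $a_j$ at pairwise distance greater than $m$. Then keep only these indices and put $\ell=\infty$.

Otherwise, for some fixed $m$, the $a_j$ in every tree are covered by fewer than $m$ balls of radius $m$. One ball contains unboundedly many of them. Root the tree at the centre of this ball. As the depth of these $a_j$ is bounded, either unboundedly many of them coincide, or some vertex has unboundedly many children leading to them. Passing to a subsequence, we find a fixed $\ell\le m$ such that unboundedly many $a_j$ are the ends of the legs of a spider with all legs of length $\ell$. For $\ell=0$ the spider is a single vertex. Keep only these indices, and replace $X$ by the spider.

In the case of double fans, repeat this for $Y$ on the indices kept, obtaining $\ell'$.

\medskip\noindent\emph{Equivalence.}
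Let $\rs A$ be a finite structure satisfying the condition above, with components $\kappa_1,\dots,\kappa_n$. Fix witnesses, and let $d\ge1$ bound the diameters of the components of its link graph.

Take one of our subgraphs with sufficiently many indices. Keep $n$ connections from $Q$ to $X$ and, for double fans, $n$ connections to $Y$ alternating with them. Choose their ends on $Q$ far from each other and from the ends of $Q$. Delete the other connections and the unused legs. The resulting graph lies in $\G$. Cutting $Q$ into $n$ subpaths presents it as the Gaifman graph of a stretching in $\mathcal H$. We may arrange that the marks on each subpath are at pairwise distance at least $d$, and that in a tree of radius $\infty$ they are at pairwise distance greater than $2d$.

This stretching maps to $\rs A$. Send the marks, and the vertices $s_j$ if present, to their witnesses. Between consecutive marks of a subpath, follow a walk in $\kappa_j$, waiting on loops if necessary. Send the centre of a spider to $x$ and its legs to walks of length $\ell$. In a tree of radius $\infty$, send a vertex at distance $r<d$ from a mark to the $r$th vertex of a walk of length $d$ from the witness of that mark to $x$. Send all other vertices of the tree to $x$. Treat $Y$ in the same way.

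Thus $\mathcal H$ is equivalent to a family over $\G$, and $\G$ is not tame.
\end{proof}

\paragraph{Remark.}
We do not obtain a criterion for homogenizability that applies to every family. The example in Section~\ref{sec:minimal} shows that equivalence to a regular family is not such a criterion, and Theorem~\ref{thm:dichotomy} shows that finiteness of the index is not one either. We leave two questions open.
\begin{enumerate}
\item If $\F$ has bounded treewidth and $\Forb(\F)$ is homogenizable, must $\F$ be equivalent to a regular family?
\item Does Theorem~\ref{thm:dichotomy} extend to all classes closed under induced subgraphs, with tameness meaning that all members are $n$-free for some $n$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AT} A. Atserias and S. Toru\'nczyk, Non-homogenizable classes of finite structures, \emph{CSL 2016}, LIPIcs 62, 16:1--16:16; arXiv:1605.01199.

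\bibitem{BHM} M. Bodirsky, M. Hils and B. Martin, On the scope of the universal-algebraic approach to constraint satisfaction, \emph{Log. Methods Comput. Sci.} 8(3) (2012).

\bibitem{BKR} M. Bodirsky, S. Kn\"auer and S. Rudolph, Datalog-expressibility for monadic and guarded second-order logic, \emph{ICALP 2021}; arXiv:2010.05677.

\bibitem{CSS} G. Cherlin, S. Shelah and N. Shi, Universal graphs with forbidden subgraphs and algebraic closure, \emph{Adv. Appl. Math.} 22 (1999), 454--491.

\bibitem{Courcelle} B. Courcelle, The monadic second-order logic of graphs I: recognizable sets of finite graphs, \emph{Inform. and Comput.} 85 (1990), 12--75.

\bibitem{Diestel} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{EPTT} P. L. Erd\H os, D. P\'alv\"olgyi, C. Tardif and G. Tardos, Regular families of forests, antichains and duality pairs of relational structures, \emph{Combinatorica} 37 (2017); arXiv:1207.4402.

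\bibitem{HHN} D. Hartman, J. Hubi\v cka and J. Ne\v set\v ril, Complexities of relational structures, arXiv:1309.4266.

\bibitem{Hodges} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{HN} J. Hubi\v cka and J. Ne\v set\v ril, Universal structures with forbidden homomorphisms, in \emph{Logic Without Borders}, De Gruyter, 2015; arXiv:0907.4079.

\bibitem{HN2} J. Hubi\v cka and J. Ne\v set\v ril, Homomorphism and embedding universal structures for restricted classes, arXiv:0909.4939.

\bibitem{HNRamsey} J. Hubi\v cka and J. Ne\v set\v ril, All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms), \emph{Adv. Math.} 356 (2019); arXiv:1606.07979.

\bibitem{Makowsky} J. A. Makowsky, Algorithmic uses of the Feferman--Vaught theorem, \emph{Ann. Pure Appl. Logic} 126 (2004), 159--213.

\bibitem{PS} A. Parra and P. Scheffler, Characterizations and algorithmic applications of chordal graph embeddings, \emph{Discrete Appl. Math.} 79 (1997), 171--188.

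\end{thebibliography}

\end{document}
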